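\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\ga}{\Gamma}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Counting subgraphs in fftp graphs with local functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Antol\'in's theorem on the rationality of the series that count translates of a subgraph in a vertex-transitive graph with the falsification by fellow traveler property (fftp). A single inequality replaces the construction of an automaton. For fftp relative to a regular family of paths, we prove the regularity statement of the theorem in general, and the counting statements when the family contains a regular geodesic normal form. We do not prove the counting statements for an arbitrary family, and an example shows that the original argument does not prove them either. We also show that in fftp graphs the hypothesis of bounded projections is unnecessary, which answers a question of Antol\'in and Paris.
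\end{abstract}

\maketitle

\section{Introduction}

Cannon \cite{Cannon} proved that cocompact groups of hyperbolic isometries have rational growth. His observation was that the continuations of a geodesic can be read from a bounded neighbourhood of its endpoint. Neumann and Shapiro \cite{NS} isolated the hypothesis behind this, the {\it falsification by fellow traveler property} (fftp): for some constant $M$, each non-geodesic path asynchronously $M$-fellow travels a shorter path with the same endpoints. Finite subgraphs were counted by Epstein, Iano-Fletcher and Zwick \cite{EIZ} in geodesically automatic Cayley graphs, and by Calegari and Fujiwara \cite{CF} in vertex-transitive hyperbolic graphs. Antol\'in \cite{Ant} extended these results to fftp graphs and to infinite subgraphs. The purpose of this paper is to simplify his proof.

Let $\ga$ be a connected, locally finite graph with metric $\dist$ and base vertex $v_0$. Let $G\leqslant\Aut(\ga)$ be transitive on vertices, and let $Z$ be a subgraph. We call the subgraphs $gZ$, $g\in G$, the {\it copies} of $Z$. We write $\pi_Z(v)$ for the set of vertices of $Z$ nearest to $v$.

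\begin{defn}
The subgraph $Z$ has {\it $G$-proper embeddings} if each vertex lies in finitely many copies of $Z$. It has {\it $M$-fellow projections} if, whenever $\dist(u,v)=1$, each vertex of $\pi_Z(v)$ is within $M$ of a vertex of $\pi_Z(u)$. It has {\it $M$-bounded projections} if, whenever $\dist(u,v)=1$, the set $\pi_Z(u)\cup\pi_Z(v)$ has diameter at most $M$.
\end{defn}

A {\it $(G,Z)$-geodesic} is a shortest path from $v_0$ to some copy of $Z$. Let $g_{(G,Z)}(n)$ be the number of those of length at most $n$. Let $e_{(G,Z)}(n)$ and $i_{(G,Z)}(n)$ be the numbers of copies that, respectively, lie in and meet the ball of radius $n$ about $v_0$.

\begin{thmx}[Antol\'in]\label{thm:A}
Suppose that $\ga$ has fftp and that $Z$ has $G$-proper embeddings and fellow projections. Then
\begin{enumerate}
\item $\sum_{n\geq0} g_{(G,Z)}(n)t^n$ is rational;
\item $\sum_{n\geq0} e_{(G,Z)}(n)t^n$ is rational;
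\item if $Z$ has bounded projections, $\sum_{n\geq0} i_{(G,Z)}(n)t^n$ is rational.
\end{enumerate}
\end{thmx}

The proof in \cite{Ant} builds an automaton whose states record the lengths of fellow traveling paths, verifies its transition rule, compares its states modulo $G$, passes to a subgroup of $G$, and then treats the three series separately. We need none of these steps. We work only with true distances to $v_0$, and apply Cannon's cut-and-paste inequality to all vertices near the end of a path (Proposition \ref{prop:key}). It follows that $\sum_v f(v)t^{\dist(v_0,v)}$ is rational for every function $f$ that is {\it local}, in the sense of Definition \ref{def:local}. Each part of the theorem then comes from a choice of local function. The whole argument is in Sections \ref{sec:types} and \ref{sec:proof}.

In \cite[Theorem 3.5]{Ant}, Theorem \ref{thm:A} is stated more generally, for fftp relative to a regular family of paths $\cP$. Our version is Theorem \ref{thm:rel}. It gives the first part for every $\cP$. It gives the two counting parts for fftp graphs and for geodesic automatic structures, which are the two situations to which \cite{Ant} applies them. {\it We do not prove the counting parts for an arbitrary $\cP$, and in this respect we fall short of the statement in \cite{Ant}.} The proof given there has a gap at this point, as we show in Section \ref{sec:ex}, and we do not know whether that statement is true.

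For fftp graphs the method gives more than was known.

\begin{thmx}\label{thm:B}
Theorem \ref{thm:A}(3) holds without the hypothesis of bounded projections.
\end{thmx}

Antol\'in and Paris \cite[Section 1]{AP} left open whether a subgroup with fellow projections in an fftp Cayley graph can have a non-rational coset growth series. By Theorem \ref{thm:B} it cannot.

Several ingredients are borrowed, and we reprove them. Inequality \eqref{eq:key} goes back to \cite{Cannon}; see also \cite{CF} and \cite[Lemma 4.16]{Ant}. Lemma \ref{lem:shadow} is a form of \cite[Lemma 4.5]{NS} and \cite[Lemma 4.5]{Ant}. Dividing by the number of parents is the device of \cite[Proposition 4.2]{NS}, also used in \cite{CF,Ant}. The labelling of paths, Lemma \ref{lem:proj} and the weights in $f_3$ below come from Sections 3 and 5 of \cite{Ant}.

\section{Notation and conventions}

Graphs may have loops and multiple edges. Each edge $e$ goes from $e_-$ to $e_+$ and has a reverse edge. A path $p$ has endpoints $p_-,p_+$ and length $\ell(p)$. We put $|v|=\dist(v_0,v)$, and $\ball_v(r)$ is the set of vertices within $r$ of $v$. Inclusions and intersections of subgraphs with balls refer to vertex sets.

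A path $q$ {\it $K$-shadows} a path $p$ if each vertex of $p$ is within $K$ of a vertex of $q$. This is the only consequence of asynchronous $K$-fellow traveling that we use. When shadowing is iterated, the constants add.

\subsection{Rational series and regular languages}

\begin{lem}\label{lem:linear}
Let $F_1,\dots,F_k\in\Q[[t]]$ satisfy $F_i=c_i+t\sum_j a_{ij}F_j$ with $c_i,a_{ij}\in\Q$. Then each $F_i$ is rational.
\end{lem}

\begin{proof}
The determinant of $I-t(a_{ij})$ has constant term $1$, so Cramer's rule applies.
\end{proof}

Let $X$ be a finite set. The {\it residual} of $\cL\subseteq X^*$ at a word $w$ is $\cL_w=\{y\mid wy\in\cL\}$. By the Myhill--Nerode theorem, $\cL$ is regular if and only if it has finitely many residuals. Hence an intersection of two regular languages is regular. Also the growth series $\sum_{w\in\cL}t^{\ell(w)}$ of a regular language is rational, by Lemma \ref{lem:linear} applied to the growth series of its residuals.

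\section{Words, paths and the relative property}

Let $X$ index the edges $e(x)$ that start at $v_0$. For each $x\in X$ choose $\theta(x)\in G$ sending $v_0$ to $e(x)_+$. The pair $(X,\theta)$ is a {\it presentation for the paths starting at $v_0$}. Extend $\theta$ to a homomorphism $X^*\to G$. We let words act through $\theta$, so $w^{-1}$ means $\theta(w)^{-1}$.

To the empty word $\varepsilon$ assign the trivial path at $v_0$, and let $p_{wx}$ be $p_w$ followed by the edge $w\,e(x)$. The path $p_w$ ends at $wv_0$, and the edges starting there are exactly the $w\,e(x)$, $x\in X$. So $w\mapsto p_w$ is a length-preserving bijection from words to paths starting at $v_0$. We call $w$ {\it geodesic} if $p_w$ is, that is, if $|wv_0|=\ell(w)$.

\begin{defn}\label{def:fftp}
Let $\cP$ be a family of paths starting at $v_0$, and put $\cL(\cP)=\{w\mid p_w\in\cP\}$. The family is {\it spanning} if it contains a geodesic to every vertex. Let $\cP^+$ consist of the paths of $\cP$ and their extensions by one edge. We say that $\ga$ has {\it $M$-fftp relative to $\cP$} if each $p\in\cP^+$ asynchronously $M$-fellow travels some $q\in\cP$ with the same endpoints and $\ell(q)\leq\ell(p)$, the inequality being strict when $p$ is not geodesic.
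\end{defn}

Thus fftp is the case where $\cP$ consists of all paths starting at $v_0$.

\begin{rem}
For geodesic $p$, the condition $\ell(q)\leq \ell(p)$ is not written in \cite[Definition 3.3]{Ant}. It is used there without comment, in Lemma 4.5, so we have made it part of the definition. It is automatic if $\cP$ contains all geodesics from $v_0$, or contains only geodesics.
\end{rem}

\begin{thm}\label{thm:rel}
Suppose that $\ga$ has fftp relative to a spanning family $\cP$ with $\cL(\cP)$ regular, and that $Z$ has $G$-proper embeddings and fellow projections. Then
\begin{enumerate}
\item $\{w\in\cL(\cP)\mid p_w\text{ is a $(G,Z)$-geodesic}\}$ is regular.
\end{enumerate}
Suppose also that one of the following holds:
\begin{enumerate}
\item[(a)] $\ga$ has fftp;
\item[(b)] $\cL(\cP)$ contains a regular language of geodesic words with exactly one word ending at each vertex.
\end{enumerate}
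Then
\begin{enumerate}
\item[(2)] $\sum_{n\geq0} e_{(G,Z)}(n)t^n$ is rational;
\item[(3)] if $Z$ has bounded projections, $\sum_{n\geq0} i_{(G,Z)}(n)t^n$ is rational.
\end{enumerate}
\end{thm}

\begin{ex}\label{ex:aut}
A Cayley graph has fftp relative to the paths of any geodesic automatic structure. Condition (b) holds, because every automatic structure contains a regular language with exactly one representative of each group element \cite[Theorem 2.5.1]{ECHLPT}.
\end{ex}

\section{Types and local functions}\label{sec:types}

In this section $\ga$ has $M$-fftp relative to $\cP$, where $M\geq1$, and $\cL=\cL(\cP)$ is regular.

\begin{lem}\label{lem:shadow}
If $p\in\cP$ is geodesic and $\dist(p_+,u)\leq R$, then some geodesic from $v_0$ to $u$ $3RM$-shadows $p$.
\end{lem}

\begin{proof}
Walk from $p_+$ to $u$ along at most $R$ edges, applying Definition \ref{def:fftp} after each one. We obtain a path of $\cP$ that ends at $u$, has length at most $\ell(p)+R$ and $RM$-shadows $p$. As $|u|\geq\ell(p)-R$, at most $2R$ further applications make it geodesic.
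\end{proof}

\begin{defn}\label{def:local}
The {\it $R$-type} of an element $g\in G$, or of a word, is the function
$$\ball_{v_0}(R)\to\Z,\qquad a\mapsto |ga|-|gv_0|.$$
A function $f\colon V\ga\to\Q$ is {\it local} if, for some integer $R\geq1$, the value $f(gv_0)$ depends only on the $R$-type of $g\in G$.
\end{defn}

An $R$-type takes values in $[-R,R]$, so there are finitely many of them, and a local function takes finitely many values. Say that $\alpha\in G$ {\it shifts} a set of vertices if $|\alpha u|-|u|$ is constant on that set. Then $g$ and $g'$ have the same $R$-type exactly when $g'g^{-1}$ shifts $\ball_{gv_0}(R)$. So $f$ is local if and only if, for some $R$, we have $f(\alpha v)=f(v)$ whenever $\alpha$ shifts $\ball_v(R)$.

\begin{prop}\label{prop:key}
Let $R\geq1$ and $K=3RM$. Let $w,w'$ be geodesic words with the same $K$-type, and let $y$ be a word with $wy,w'y\in\cL$. Then $wy$ is geodesic if and only if $w'y$ is, and in that case they have the same $R$-type.
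\end{prop}

\begin{proof}
Put $\alpha=w'w^{-1}$ and $c=\ell(w')-\ell(w)$, so that $|\alpha a|=|a|+c$ for all $a\in\ball_{wv_0}(K)$. Let $q$ be a path from $v_0$ to a vertex $u$ that $K$-shadows $p_{wy}$. Since $wv_0$ lies on $p_{wy}$, the path $q$ has a vertex $a$ in this ball. Therefore
\begin{equation}\label{eq:key}
|\alpha u|\leq|\alpha a|+\dist(a,u)=|a|+\dist(a,u)+c\leq\ell(q)+c.
\end{equation}

If $wy$ is not geodesic, Definition \ref{def:fftp} gives such a $q$ with $u=wyv_0$ and $\ell(q)<\ell(wy)$. Then $|w'yv_0|<\ell(wy)+c=\ell(w'y)$, so $w'y$ is not geodesic. The converse follows by symmetry.

Suppose that both words are geodesic, and let $b\in\ball_{v_0}(R)$. Lemma \ref{lem:shadow} gives such a $q$ with $u=wyb$ and $\ell(q)=|u|$. Then $|w'yb|\leq|wyb|+c$. Exchanging $w$ and $w'$ gives the opposite inequality. Thus $|w'yb|-|wyb|$ is constant on $\ball_{v_0}(R)$, as required.
\end{proof}

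\begin{cor}\label{cor:regular}
For a local function $f$ and $c\in\Q$, the language
$$\cL(f,c)=\{w\in\cL\mid w\text{ is geodesic and }f(wv_0)=c\}$$
is regular.
\end{cor}

\begin{proof}
Take $R$ as in Definition \ref{def:local}. The residual of $\cL(f,c)$ at a non-geodesic word is empty. By Proposition \ref{prop:key}, its residual at a geodesic word $w$ is determined by $\cL_w$ and the $3RM$-type of $w$. So there are finitely many residuals.
\end{proof}

\begin{prop}\label{prop:sum}
If condition (a) or (b) of Theorem \ref{thm:rel} holds, then $\sum_{v\in V\ga}f(v)t^{|v|}$ is rational for every local function $f$.
\end{prop}

\begin{proof}
If $\cL'$ is a language as in (b), the series is the sum, over the finitely many values $c$ of $f$, of $c$ times the growth series of the regular language $\cL'\cap\cL(f,c)$.

In case (a) we may take $\cL=X^*$. Let $m(v)$ be the number of edges $e$ with $e_+=v$ and $|e_-|=|v|-1$. This function is local, and it is positive for $v\neq v_0$. For a geodesic word $w$, let $\rho(w)$ be the product of the numbers $1/m(w'v_0)$ over the non-empty prefixes $w'$ of $w$. The weights $\rho(w)$ of the geodesic words ending at a vertex $v$ add up to $1$. This follows by induction on $|v|$, because each of the $m(v)$ possible last edges contributes $1/m(v)$.

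For a geodesic word $w$ put
$$F_w=\sum_{y\,:\,wy\text{ geodesic}}\frac{\rho(wy)}{\rho(w)}\,f(wyv_0)\,t^{\ell(y)}.$$
Then $F_\varepsilon$ is the series in the statement, and separating the first letter of $y$ gives
$$F_w=f(wv_0)+t\sum_{x\in X\,:\,wx\text{ geodesic}}\frac{F_{wx}}{m(wxv_0)}.$$
Choose $R$ that serves for both $f$ and $m$. By Proposition \ref{prop:key}, applied to $y$ and its prefixes, $F_w$ depends only on the $3RM$-type of $w$. So there are finitely many distinct series $F_w$, and Lemma \ref{lem:linear} applies.
\end{proof}

\section{Choosing the local functions and proof of Theorem \ref{thm:rel}}\label{sec:proof}

Let $\cZ_v$ be the finite set of copies of $Z$ that contain $v$. Increase $M$ so that $Z$, and hence every copy, has $M$-fellow projections. If $Z$ has bounded projections, or is finite, we also take $M$ to bound the projections, or the diameter of $Z$ in $\ga$, respectively.

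\begin{lem}\label{lem:proj}
Let $b\in V\ga$ and $Y\in\cZ_v$. If $v\notin\pi_Y(b)$, then $Y$ has a vertex $z$ with $\dist(v,z)\leq M$ and $\dist(b,z)<\dist(b,v)$.
\end{lem}

\begin{proof}
On a geodesic from $b$ to $v$, let $u$ be the last vertex with $v\notin\pi_Y(u)$. Then $u\neq v$, and the projection of the next vertex contains $v$. So some $z\in\pi_Y(u)$ is within $M$ of $v$, and
\[
\dist(b,z)\leq\dist(b,u)+\dist(u,z)<\dist(b,u)+\dist(u,v)=\dist(b,v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
For $Y\in\cZ_v$, consider the multiset of integers
$$D(v,Y)=\{\,|z|-|v| \;:\; z\in Y\cap\ball_v(M)\,\}.$$
If $\alpha\in G$ shifts $\ball_v(M)$, then $Y\mapsto\alpha Y$ is a bijection $\cZ_v\to\cZ_{\alpha v}$ and $D(\alpha v,\alpha Y)=D(v,Y)$. Hence any function of $v$ that is computed from the multisets $D(v,Y)$, $Y\in\cZ_v$, is local.

(1) Let $f_1(v)=1$ if $v\in\pi_Y(v_0)$ for some $Y\in\cZ_v$, and $f_1(v)=0$ otherwise. By Lemma \ref{lem:proj}, $v\in\pi_Y(v_0)$ if and only if $D(v,Y)$ has no negative element. So $f_1$ is local. The language in question is $\cL(f_1,1)$, which is regular by Corollary \ref{cor:regular}.

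(2) If $Z$ is infinite the series is zero, so let $Z$ be finite. Let $T_Y$ be the set of vertices of $Y$ farthest from $v_0$, and put
$$f_2(v)=\sum_{Y\in\cZ_v\,:\,v\in T_Y}\frac1{\sharp T_Y}.$$
We have $v\in T_Y$ if and only if $D(v,Y)$ has no positive element, and then $\sharp T_Y$ is the number of zeros in $D(v,Y)$. So $f_2$ is local. A copy contributes $1$ to $\sum_{|v|\leq n}f_2(v)$ if it lies in $\ball_{v_0}(n)$, and $0$ otherwise. Thus
$$(1-t)\sum_{n\geq0} e_{(G,Z)}(n)t^n=\sum_v f_2(v)t^{|v|},$$
which is rational by Proposition \ref{prop:sum}.

(3) Put
$$f_3(v)=\sum_{Y\in\cZ_v\,:\,v\in\pi_Y(v_0)}\frac1{\sharp\pi_Y(v_0)}.$$
If $v\in\pi_Y(v_0)$, then $\pi_Y(v_0)\subseteq\ball_v(M)$ by bounded projections, so $\sharp\pi_Y(v_0)$ is the number of zeros in $D(v,Y)$. Together with the criterion in (1), this shows that $f_3$ is local. A copy contributes $1$ to $\sum_{|v|\leq n}f_3(v)$ if it meets $\ball_{v_0}(n)$, and $0$ otherwise. We conclude as in (2).
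\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Choose any presentation $(X,\theta)$ and apply Theorem \ref{thm:rel} with $\cL(\cP)=X^*$. The series in (1) is the growth series of a regular language divided by $1-t$.
\end{proof}

\section{Unbounded projections and Schreier coset graphs}

This section is not needed for the results above. We prove Theorem \ref{thm:B} by repeating the argument of Section \ref{sec:types} at the other end of the path, with the distance to a copy in place of the distance to $v_0$.

Let $\ga$ have $M$-fftp, let $Z$ have $M$-fellow projections, and put $N=3M^2$. Then for every copy $Y$:
\begin{itemize}
\item[$(*)$] a path $p$ from a vertex $b$ to $Y$ with $\ell(p)>\dist(b,Y)$ is $N$-shadowed by a shorter path from $b$ to $Y$.
\end{itemize}
If $p$ is not geodesic, this is fftp. Otherwise Lemma \ref{lem:proj} gives $z\in Y\cap\ball_{p_+}(M)$ with $\dist(b,z)<\ell(p)$, and we apply Lemma \ref{lem:shadow} with base vertex $b$.

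Put $h(Y)=\dist(v_0,Y)$, so that $h(wY)=\dist(w^{-1}v_0,Y)$. The {\it type} of $Y$ is the function $a\mapsto\dist(a,Y)-h(Y)$ on $\ball_{v_0}(2N)$. There are finitely many types. A word $w$ is {\it outward} for $Y$ if $h(wY)=h(Y)+\ell(w)$. Each letter changes $h$ by at most $1$, so suffixes of outward words are outward. Let $m(Y)$ be the number of $x\in X$ with $h(x^{-1}Y)=h(Y)-1$. Since $h(x^{-1}Y)=\dist(xv_0,Y)$, this number is positive when $h(Y)>0$.

\begin{lem}\label{lem:copies}
Copies $Y,Y'$ of the same type have the same outward words, and $m(wY)=m(wY')$ for each such word $w$.
\end{lem}

\begin{proof}
Put $c=h(Y')-h(Y)$. If a path $q$ from a vertex $u$ to $Y$ has a vertex $a\in\ball_{v_0}(2N)$, then
\begin{equation}\label{eq:key2}
\dist(u,Y')\leq\dist(u,a)+\dist(a,Y)+c\leq\ell(q)+c.
\end{equation}
Let $p$ be the path $w^{-1}p_w$, which goes from $b=w^{-1}v_0$ to $v_0$, followed by a shortest path from $v_0$ to $Y$. Its length is $\ell(w)+h(Y)$. If $w$ is not outward for $Y$, then $(*)$ applies to $p$, and \eqref{eq:key2} gives $\dist(b,Y')<\ell(w)+h(Y')$. So $w$ is not outward for $Y'$. The converse is symmetric.

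Now let $w$ be outward for both copies, let $x\in X$, and put $u=w^{-1}xv_0$. An edge from $u$ to $b$ followed by $p$ has length at most $\dist(u,Y)+2$. Applying $(*)$ at most twice gives a shortest path from $u$ to $Y$ that meets $\ball_{v_0}(2N)$. By \eqref{eq:key2} and symmetry, $\dist(u,Y')=\dist(u,Y)+c$. This says that $h(x^{-1}wY')=h(x^{-1}wY)+c$. As also $h(wY')=h(wY)+c$, we get $m(wY)=m(wY')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $w$ is outward for $Y$, let $\rho_Y(w)$ be the product of the numbers $1/m(w'Y)$ over the non-empty suffixes $w'$ of $w$. Put $F_Y=\sum\rho_Y(w)t^{\ell(w)}$, the sum being over the outward words. By Lemma \ref{lem:copies}, $F_Y$ depends only on the type of $Y$. Separating the last letter of $w$ gives
$$F_Y=1+t\sum_{x\in X\text{ outward for }Y}\frac{F_{xY}}{m(xY)},$$
so each $F_Y$ is rational by Lemma \ref{lem:linear}.

Fix a copy $Y'$ with $h(Y')=n$. Consider the pairs $(Y,w)$ with $Y\in\cZ_{v_0}$, $\ell(w)=n$ and $wY=Y'$. Their weights $\rho_Y(w)$ add up to $1$. This is clear for $n=0$. For $n>0$ the first letter $x$ of $w$ is one of the $m(Y')$ letters with $h(x^{-1}Y')=n-1$, and by induction each of these contributes $1/m(Y')$. Hence
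$$(1-t)\sum_{n\geq0}i_{(G,Z)}(n)t^n=\sum_{Y'}t^{h(Y')}=\sum_{Y\in\cZ_{v_0}}F_Y,$$
and the last sum is finite.
\end{proof}

\begin{cor}
Let $G$ be a group whose Cayley graph for a finite symmetric generating set has fftp, and let $H\leqslant G$ have fellow projections in that graph. Then the Schreier coset graph of $H$ has a rational growth series.
\end{cor}

\begin{proof}
The copies of $H$ are its left cosets, so $H$ has $G$-proper embeddings. Inversion exchanges left and right cosets and preserves their distance to $1$. So $i_{(G,H)}(n)$ is the size of the ball of radius $n$ about $H$ in the Schreier graph.
\end{proof}

\section{An example}\label{sec:ex}

In \cite{Ant}, parts (2) and (3) of Theorem \ref{thm:rel} are stated without (a) or (b), and are deduced from Theorem 4.12 of that paper. The proof of that theorem puts weights on all the words that a certain finite automaton does not reject, and uses that these are exactly the geodesic words. However, \cite[Proposition 4.6]{Ant} establishes this only for words of $\cL(\cP)$. For other words it can fail, whatever the automaton. We show this with a variant of an example of Cannon described in \cite[Section 4]{NS}.

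\begin{ex}
Let $G=\Z^2\rtimes\langle s\rangle$, where $s$ has order two and changes the sign of the second coordinate. Take as generators $s$ and the elements $a=(1,0)$, $b=(0,1)$, $c=(1,1)$ with their inverses. Write $\|z\|$ for the supremum norm of $z=(z_1,z_2)\in\Z^2$. We claim that $|zs|=\|z\|+1$ and
$$|z|=\begin{cases}\|z\|&\text{if }z_1z_2\geq0,\\ \min\{\|z\|+2,\ |z_1|+|z_2|\}&\text{if }z_1z_2<0.\end{cases}$$
Indeed, a word for $z$ or $zs$ has at least $\|z\|$ letters other than $s$. A word for $zs$ contains $s$. A word for $z$ either contains $s$ twice, or avoids $s$ and then has length at least $|z_1-z_2|$. This gives the lower bounds.

For the upper bounds, let $k=\min\{|z_1|,|z_2|\}$. Write $z=z'+z''$, where $z''=(\pm k,\pm k)$ has the signs of $z$, so that $z'$ lies on an axis. Let $A$ be the power of $a$ or $b$ equal to $z'$, and let $C$ be the power of $c$ with the same first coordinate as $z''$. If $z_1z_2\geq0$, represent $z$ by $AC$ and $zs$ by $ACs$. If $z_1z_2<0$, represent $zs$ by $AsC$, and represent $z$ by $AsCs$ when $k\geq2$ and by $a^{z_1}b^{z_2}$ when $k=1$. These words attain the bounds, and they form a regular language. Each follows the broken line through $0$, $z'$ and $z$ up to a bounded error, and $z'$ is a Lipschitz function of $z$. So they form a geodesic automatic structure, and by Example \ref{ex:aut} the Cayley graph has fftp relative to a regular spanning family.

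On the other hand, for $i,j\geq1$ the word $sc^isc^j$ represents $(i+j,j-i)$. By the formula above, it is geodesic if and only if $i\geq j+2$. So the language of all geodesic words is not regular.
\end{ex}

This graph satisfies (b), so it contradicts a step in the proof of \cite[Theorem 3.5]{Ant} and not the statement. Conditions (a) and (b) enter our argument only through Proposition \ref{prop:sum}. What we leave open is whether that proposition holds for every regular spanning family relative to which $\ga$ has fftp.

\end{document}
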